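\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tF}{\widetilde F}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Partial data for the perturbed biharmonic operator]
{An elementary proof of partial data uniqueness for first order
perturbations of the biharmonic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupchyk, Lassas and Uhlmann proved that the coefficients of
$\Delta^2+A\cdot D+q$ on a domain in $\R^n$, $n\ge 3$, are determined by
Neumann data measured near a front face of the boundary. We give a short
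self-contained proof, based on one multiplier identity, explicit harmonic
functions and the Stone--Weierstrass theorem. The proof applies to bounded
coefficients and to domains of arbitrary topology.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega$ be a bounded domain in $\R^n$, $n\ge 3$, with $C^\infty$
boundary and outer unit normal $\nu$. For $A\in L^\infty(\Omega,\C^n)$ and
$q\in L^\infty(\Omega,\C)$, put
\[
\cL_{A,q}=\Delta^2+A\cdot D+q,\qquad D=-i\nabla,
\]
where the dot denotes the bilinear product on $\C^n$. The standing
hypothesis on this operator is
\begin{itemize}
\item[\textbf{(A)}] the only $u\in H^4(\Omega)$ with $\cL_{A,q}u=0$ in
$\Omega$ and $u=\Delta u=0$ on $\p\Omega$ is $u=0$.
\end{itemize}
By (A) and the Fredholm alternative, each pair
$(f_0,f_1)\in H^{7/2}(\p\Omega)\times H^{3/2}(\p\Omega)$ gives exactly one
solution $u\in H^4(\Omega)$ of the Navier problem
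\[
\cL_{A,q}u=0\ \text{ in }\Omega,\qquad
u=f_0,\quad \Delta u=f_1\ \text{ on }\p\Omega.
\]
The Dirichlet--to--Neumann map is
$\cN_{A,q}(f_0,f_1)=(\p_\nu u,\p_\nu\Delta u)|_{\p\Omega}$.

Krupchyk, Lassas and Uhlmann showed that, for sufficiently regular $A$, this
map determines $A$ and $q$ \cite{KLU_full}, and that it is enough to measure
its values on a part of the boundary \cite{KLU}. The second result builds on
the work of Bukhgeim and Uhlmann \cite{BU}, of Kenig, Sj\"ostrand and Uhlmann
\cite{KSU}, and of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann
\cite{DKSU} on second order equations. Our aim is to give an elementary proof
of it.

To state the result, fix a point $x_0$ outside the closed convex hull of
$\Omega$, and an open set $\tF\subset\p\Omega$ containing the front face
\[
F(x_0)=\{x\in\p\Omega:(x-x_0)\cdot\nu(x)\le 0\}.
\]

\begin{thm}\label{thm_main}
For $j=1,2$, let $A^{(j)}\in L^\infty(\Omega,\C^n)$ and
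$q^{(j)}\in L^\infty(\Omega,\C)$, and let $\cL_{A^{(j)},q^{(j)}}$ satisfy
\textup{(A)}. Suppose that
\[
\cN_{A^{(1)},q^{(1)}}(f_0,f_1)=\cN_{A^{(2)},q^{(2)}}(f_0,f_1)
\quad\text{on }\tF
\]
for every $(f_0,f_1)\in H^{7/2}(\p\Omega)\times H^{3/2}(\p\Omega)$. Then
$A^{(1)}=A^{(2)}$ and $q^{(1)}=q^{(2)}$.
\end{thm}

This contains \cite[Theorem 1.1]{KLU}, where it is also assumed that
$A^{(j)}\in C^4(\overline\Omega)$, that $\Omega$ is simply connected, and
that $\p\Omega$ is connected. The proof gives the same extension of
\cite[Corollary 1.3]{KLU}, for which (A) is not needed.

\begin{cor}\label{cor_clamped}
The coefficients $A\in L^\infty(\Omega,\C^n)$ and $q\in L^\infty(\Omega,\C)$
are determined by the set
\[
\{(u|_{\p\Omega},\p_\nu u|_{\p\Omega},\p_\nu^2u|_{\p\Omega},
\p_\nu^3u|_{\tF}):u\in H^4(\Omega),\ \cL_{A,q}u=0\}.
\]
\end{cor}

Let us recall what the known arguments involve. The proof in \cite{KLU}
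imports a boundary Carleman estimate from \cite{KSU} and an estimate in
Sobolev spaces of negative order from \cite{ST}. It constructs complex
geometric optics solutions for both the equation and its adjoint, with two
transport equations for each. It then recovers the curl of $A$, the gradient
part of $A$, and $q$ by the methods of \cite[Sections 5 and 6]{DKSU}. These
rest on the microlocal Helgason and Holmgren theorems and on complex analysis
in plane sections of $\Omega$.

Polyharmonic operators with more lower order terms were later treated by
Ghosh and Krishnan \cite{GK} and by Bhattacharyya, Krishnan and Sahoo
\cite{BKS}. The latter paper dispenses with simple connectivity by inverting
momentum ray transforms. It concerns smooth $A$ and the front face of a linear
weight, which is roughly half of the boundary. For the Schr\"odinger equation,
Imanuvilov and Yamamoto \cite{IY} replaced microlocal analysis by the Radon
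transform when $n=3$, and Kenig and Salo \cite{KS} gave an approach through
geodesic ray transforms. For rough perturbations of polyharmonic operators
with data on the whole boundary, see \cite{AI,BG}.

The simplification here comes from one choice of special functions. With
\[
z=x_1\pm i(x_2^2+\dots+x_n^2)^{1/2},\qquad a=(x_2+ix_3)^{1-n/2},
\]
the functions $z^ka$ and $z^k\bar a$ are exactly harmonic in $\{x_2>0\}$. Thus
there are no transport equations to solve. We test against $z^k\bar a$ itself,
so no solution of the adjoint equation is needed, and no trace of a remainder
has to be estimated. Finally, $a\bar a=|x_2+ix_3|^{2-n}$ is a Riesz kernel in
two variables. Differentiating it with respect to its pole leads directly to
the Fourier transforms of the coefficients, without any support theorem or
inversion of a ray transform. The proof of uniqueness uses only integration by
parts, basic facts on Sobolev and Hilbert spaces, interior regularity for
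$\Delta$, the Stone--Weierstrass theorem, and injectivity of the Fourier
transform.

Several of the ideas are borrowed. Controlling the unmeasured data by a
Carleman estimate is due to \cite{BU}, and the logarithmic weight with a moving
pole to \cite{KSU}. Proposition~\ref{prop_Carleman} is a case of the estimate
of \cite{KSU}; we prove it with Rellich's multiplier, in the spirit of the
proof for linear weights in \cite{BU}. The phase $\log z$ and the class of
amplitudes containing $a$ come from \cite{KSU,DKSU}, and harmonic functions of
this form are classical when $n=3$. For the right inverse of $\Delta$ and its
use for $\Delta^2$, compare \cite{NS,Yan}. That the additional amplitudes
available for $\Delta^2$ remove the gauge freedom was discovered in
\cite{KLU_full,KLU}, and our affine factors are a simple form of the moments in
\cite{BKS}. Proposition~\ref{prop_Riesz} is a version of the uniqueness theorem
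for potentials going back to M.~Riesz \cite{Riesz}. Proofs of such results by
differentiation and polynomial approximation appear in \cite{IM,LS}.

Section~\ref{sec_CGO} contains the Carleman estimate for $\Delta$ and the
special solutions. The estimate is applied twice in Section~\ref{sec_boundary}
to control the unmeasured data. The resulting integral identities are derived
in Section~\ref{sec_identity} and inverted in Section~\ref{sec_recovery}.

\section{Construction of complex geometric optics solutions from harmonic
functions}\label{sec_CGO}

We write $V_j=A^{(j)}\cdot D+q^{(j)}$ and $\cL_j=\Delta^2+V_j$. Call a pair
$(y,\omega)\in\R^n\times\mathbb S^{n-1}$ \emph{admissible} if
\begin{equation}\label{eq_admissible}
(x-y)\cdot\omega>0\ \text{ on }\overline\Omega,\qquad
(x-y)\cdot\nu(x)>0\ \text{ on }\p\Omega\setminus\tF.
\end{equation}
Since $\overline\Omega$ and $\p\Omega\setminus\tF$ are compact, the admissible
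pairs form an open set. This set contains a pair $(x_0,\omega)$, because $x_0$
is strictly separated from $\overline\Omega$ by a hyperplane and
$F(x_0)\subset\tF$.

In this section and the next, we fix an admissible pair and use any Cartesian
coordinates in which $y=0$ and $\omega=e_2$. We also fix an open ball $B$ with
$\overline\Omega\subset B$ and $\overline B\subset\{x_2>0\}$. On $B$, the
function $|x|$ lies between two positive constants. Set
\[
\|f\|_{\tau,E}=\big\||x|^{-\tau}f\big\|_{L^2(E)},\qquad \tau\in\R,
\]
with surface measure when $E$ is a boundary. All constants are independent of
$\tau$.

We begin with the usual energy inequality. Let $U=\Omega$ or $U=B$, let
$|\tau|\ge1$, and let $w,\Delta w\in L^2(U)$. Suppose either that $\chi=1$ and
$w\in H^2(U)\cap H^1_0(U)$, or that $\chi\in C_0^\infty(U,\R)$ and
$w\in H^2_{\rm loc}(U)$. Integrating $\chi^2|x|^{-2\tau}\bar w\Delta w$ by
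parts gives
\[
\|\chi\nabla w\|_{\tau,U}^2\le C\|w\|_{\tau,U}\|\Delta w\|_{\tau,U}
+C|\tau|\,\|w\|_{\tau,U}\|\chi\nabla w\|_{\tau,U},
\]
and therefore
\begin{equation}\label{eq_energy}
\|\chi\nabla w\|_{\tau,U}\le
C\big(|\tau|\,\|w\|_{\tau,U}+\|\Delta w\|_{\tau,U}\big).
\end{equation}

\begin{prop}\label{prop_Carleman}
Let $U=\Omega$ or $U=B$, and let $|\tau|\ge n$. Suppose that
$w\in H^2(U)\cap H_0^1(U)$ and that $\p_\nu w=0$ on the part of $\p U$ where
$\tau\,x\cdot\nu<0$. Then
\begin{equation}\label{eq_Carleman}
|\tau|\,\|w\|_{\tau,U}+\|\nabla w\|_{\tau,U}
+\big\||\tau\,x\cdot\nu|^{1/2}\p_\nu w\big\|_{\tau,\p U}
\le C\|\Delta w\|_{\tau,U}.
\end{equation}
\end{prop}

\begin{proof}
We may take $w$ real. Put $\rho=|x|$, $X=x\cdot\nabla$ and $v=\rho^{-\tau}w$,
so that
\[
\rho^{-\tau}\Delta w=\Delta v+2\tau\rho^{-2}Xv+\tau(\tau+n-2)\rho^{-2}v.
\]
Multiply by $\rho^{2-n}Xv$ and use the identities
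\begin{align*}
\rho^{2-n}(Xv)\Delta v&=(n-2)\rho^{-n}(Xv)^2
+\div\Big(\rho^{2-n}\big((Xv)\nabla v-\tfrac12|\nabla v|^2x\big)\Big),\\
\rho^{-n}vXv&=\tfrac12\div(\rho^{-n}v^2x).
\end{align*}
They follow from the product rule, since $\div(\rho^{2-n}x)=2\rho^{2-n}$ and
$\div(\rho^{-n}x)=0$. Both vector fields belong to $W^{1,1}(U)$. On $\p U$ we
have $v=0$ and $\nabla v=(\p_\nu v)\nu$, so the divergence theorem gives
\begin{multline*}
\int_U\rho^{2-n-\tau}(\Delta w)Xv\,dx
=(2\tau+n-2)\int_U\rho^{-n}(Xv)^2dx\\
+\frac12\int_{\p U}\rho^{2-n}(x\cdot\nu)(\p_\nu v)^2dS.
\end{multline*}
Multiply this by $\tau$. We have $\tau(2\tau+n-2)\ge\tau^2$, and the boundary
integrand becomes nonnegative because $\p_\nu v=\rho^{-\tau}\p_\nu w$. Hence
\[
\tau^2\|Xv\|_{L^2(U)}^2
+\big\||\tau\,x\cdot\nu|^{1/2}\p_\nu w\big\|_{\tau,\p U}^2
\le C|\tau|\,\|Xv\|_{L^2(U)}\|\Delta w\|_{\tau,U},
\]
and so the left hand side is at most $C\|\Delta w\|_{\tau,U}^2$. Moreover,
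$n\int_Uv^2dx=-2\int_UvXv\,dx$, which gives
$\|w\|_{\tau,U}=\|v\|_{L^2(U)}\le\|Xv\|_{L^2(U)}$. This bounds the first and
third terms in \eqref{eq_Carleman}. The second is then bounded by
\eqref{eq_energy} with $\chi=1$.
\end{proof}

By duality we obtain a right inverse of the Laplacian.

\begin{prop}\label{prop_inverse}
For each $\tau\ge n$ there is a linear map $G:L^2(B)\to L^2(B)$ such that
$\Delta Gf=f$ in $B$ and
\begin{equation}\label{eq_inverse}
\tau\|Gf\|_{\tau,B}+\|\nabla Gf\|_{\tau,\Omega}\le C\|f\|_{\tau,B}.
\end{equation}
\end{prop}

\begin{proof}
For $\phi\in C_0^\infty(B)$, estimate \eqref{eq_Carleman} with $-\tau$ in place
of $\tau$ gives
\[
|(f,\phi)_{L^2(B)}|\le\|f\|_{\tau,B}\|\phi\|_{-\tau,B}
\le C\tau^{-1}\|f\|_{\tau,B}\big\||x|^\tau\Delta\phi\big\|_{L^2(B)}.
\]
By the Riesz representation theorem, the closure of
$|x|^\tau\Delta C_0^\infty(B)$ in $L^2(B)$ contains a unique $g$ with
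$(g,|x|^\tau\Delta\phi)_{L^2(B)}=(f,\phi)_{L^2(B)}$ for all $\phi$. It depends
linearly on $f$, and $\|g\|_{L^2(B)}\le C\tau^{-1}\|f\|_{\tau,B}$. Put
$Gf=|x|^\tau g$. Then $\Delta Gf=f$, so $Gf\in H^2_{\rm loc}(B)$. The gradient
bound follows from \eqref{eq_energy} with a fixed $\chi\in C_0^\infty(B,\R)$
equal to $1$ on $\Omega$.
\end{proof}

We turn to the harmonic functions. Write $x'=(x_2,\dots,x_n)$, and define on
$\{x_2>0\}$
\[
z_\pm=x_1\pm i|x'|,\qquad a=(x_2+ix_3)^{1-n/2},
\]
using the principal branch. Let $z$ be either $z_+$ or $z_-$. Then $|z|=|x|$,
$\nabla z\cdot\nabla z=0$ and $\Delta z=\pm i(n-2)/|x'|$. The function $a$ is
harmonic, being holomorphic in $x_2+ix_3$. It is independent of $x_1$ and
homogeneous of degree $1-n/2$ in $x'$, so Euler's relation gives
\[
2\nabla z\cdot\nabla a=\pm i(2-n)a/|x'|=-a\Delta z.
\]
Thus, for every integer $k$,
\[
\Delta(z^ka)=k(k-1)z^{k-2}a\,\nabla z\cdot\nabla z
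+kz^{k-1}(2\nabla z\cdot\nabla a+a\Delta z)+z^k\Delta a=0.
\]
Since $\bar z_\pm=z_\mp$, the functions $z^k\bar a$ are harmonic as well.

\begin{prop}\label{prop_CGO}
Let $\ell$ be an affine function and let $z=z_\pm$. For every large integer
$\tau$, the equation $\cL_2u=0$ has a solution $u\in H^4(\Omega)$ with
\begin{equation}\label{eq_CGO}
u=\ell az^\tau+r,\qquad
\tau\|r\|_{\tau,\Omega}+\|\nabla r\|_{\tau,\Omega}\le C.
\end{equation}
\end{prop}

\begin{proof}
The function $u_0=\ell az^\tau$ is biharmonic, because
$\Delta u_0=2\nabla\ell\cdot\nabla(az^\tau)$ and $\nabla\ell$ is constant.
Since $|z|=|x|$, we have $\|V_2u_0\|_{\tau,\Omega}\le C\tau$.

For $f\in L^2(\Omega)$, extended by zero to $B$, put $Kf=(G^2f)|_\Omega$. Then
$\Delta^2Kf=f$, and $Kf\in H^4(\Omega)$ by interior regularity in $B$. Two
applications of \eqref{eq_inverse} give
\begin{equation}\label{eq_K}
\tau\|Kf\|_{\tau,\Omega}+\|\nabla Kf\|_{\tau,\Omega}
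\le C\|Gf\|_{\tau,B}\le C\tau^{-1}\|f\|_{\tau,\Omega}.
\end{equation}
Hence $V_2K$ has operator norm $\cO(\tau^{-1})$ with respect to
$\|\cdot\|_{\tau,\Omega}$. For large $\tau$, the Neumann series solves
$f+V_2Kf=-V_2u_0$ with $\|f\|_{\tau,\Omega}\le C\tau$. Then
$\cL_2(u_0+Kf)=0$, and $r=Kf$ satisfies \eqref{eq_CGO} by \eqref{eq_K}.
\end{proof}

\section{A boundary Carleman estimate}\label{sec_boundary}

The difference $w$ of two solutions with the same measured data satisfies
\begin{equation}\label{eq_bc}
w=\Delta w=0\ \text{ on }\p\Omega,\qquad
\p_\nu w=\p_\nu\Delta w=0\ \text{ on }\tF.
\end{equation}

\begin{prop}\label{prop_boundary}
For all large $\tau$ and all $w\in H^4(\Omega)$ satisfying \eqref{eq_bc},
\[
\tau\|V_1w\|_{\tau,\Omega}+\tau^{1/2}\|\p_\nu\Delta w\|_{\tau,\p\Omega}
\le C\|\cL_1w\|_{\tau,\Omega}.
\]
\end{prop}

\begin{proof}
By \eqref{eq_admissible}, $x\cdot\nu$ has a positive lower bound on
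$\p\Omega\setminus\tF$. So Proposition~\ref{prop_Carleman} applies to both $w$
and $\Delta w$, and gives
\[
\|V_1w\|_{\tau,\Omega}\le C\|\Delta w\|_{\tau,\Omega},\qquad
\tau\|\Delta w\|_{\tau,\Omega}+\tau^{1/2}\|\p_\nu\Delta w\|_{\tau,\p\Omega}
\le C\|\Delta^2w\|_{\tau,\Omega}.
\]
Combine these inequalities and write $\Delta^2w=\cL_1w-V_1w$. For large $\tau$,
the term $C\|V_1w\|_{\tau,\Omega}$ is absorbed on the left.
\end{proof}

\section{Integral identities for the difference of the perturbations}
\label{sec_identity}

From now on we assume the hypotheses of Theorem~\ref{thm_main}. We set
$A=A^{(2)}-A^{(1)}$ and $q=q^{(2)}-q^{(1)}$, both extended by zero to $\R^n$,
and $V=A\cdot D+q$.

\begin{prop}\label{prop_identity}
Let $(y,\omega)$ be admissible, let $e,\omega,\eta\in\R^n$ be orthonormal, and
put $\zeta=\omega+i\eta$. Then, for every affine function $\ell$,
\begin{equation}\label{eq_A}
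\int_\Omega\ell\,(A\cdot e)\,|\zeta\cdot(x-y)|^{2-n}dx=0.
\end{equation}
If $A=0$, then also
\begin{equation}\label{eq_q}
\int_\Omega q\,|\zeta\cdot(x-y)|^{2-n}dx=0.
\end{equation}
\end{prop}

\begin{proof}
Choose Cartesian coordinates with $y=0$ and $(e,\omega,\eta)=(e_1,e_2,e_3)$.
The kernel in \eqref{eq_A} and \eqref{eq_q} is then $|a|^2$.

Let $u_2$ be the solution \eqref{eq_CGO}, and let $u_1\in H^4(\Omega)$ solve
$\cL_1u_1=0$ with the same Navier data. Since the Dirichlet--to--Neumann maps
agree on $\tF$, the function $w=u_1-u_2$ satisfies \eqref{eq_bc}. Also
$\cL_1w=Vu_2$. If $v$ is harmonic near $\overline\Omega$, Green's formula for
$\Delta w$ and $v$ gives
\[
\int_\Omega(Vu_2)v\,dx
=\int_{\p\Omega}(\p_\nu\Delta w)v\,dS+\int_\Omega(V_1w)v\,dx.
\]
By the Cauchy--Schwarz inequality and Proposition~\ref{prop_boundary},
\begin{equation}\label{eq_main}
\bigg|\int_\Omega(Vu_2)v\,dx\bigg|
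\le C\tau^{-1/2}\,\|z^{-\tau}Vu_2\|_{L^2(\Omega)}\,
\max_{\overline\Omega}|z^\tau v|.
\end{equation}

It follows from \eqref{eq_CGO} that
\[
z^{-\tau}Vu_2=\tau\ell az^{-1}A\cdot Dz+\cO(1)\quad\text{in }L^2(\Omega).
\]
Take $v=z^{1-\tau}\bar a$ in \eqref{eq_main}. The right hand side is
$\cO(\tau^{1/2})$. Dividing by $\tau$ and letting $\tau\to\infty$, we find
\[
\int_\Omega\ell\,(A\cdot\nabla z_\pm)\,|a|^2dx=0.
\]
Since $z_++z_-=2x_1$, the sum of these two identities gives \eqref{eq_A}.

If $A=0$, take $\ell=1$ and $v=z^{-\tau}\bar a$. Now
$z^{-\tau}Vu_2=qa+\cO(\tau^{-1})$ in $L^2(\Omega)$, and letting
$\tau\to\infty$ in \eqref{eq_main} gives \eqref{eq_q}.
\end{proof}

\section{Determining the vector field and the potential}\label{sec_recovery}

It remains to use the freedom to move $y$.

\begin{prop}\label{prop_Riesz}
Let $(x_0,\omega)$ be admissible, let $\eta\perp\omega$ be a unit vector, and
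put $\zeta=\omega+i\eta$. Let $f\in L^1(\Omega)$, extended by zero, satisfy
\[
\int_\Omega f(x)\,|\zeta\cdot(x-y)|^{2-n}dx=0
\quad\text{for all $y$ near $x_0$}.
\]
Then the Fourier transform $\widehat f$ vanishes on the plane spanned by
$\omega$ and $\eta$.
\end{prop}

\begin{proof}
Put $p(x)=\zeta\cdot(x-x_0)$ and $m=n/2-1>0$. The set $S=p(\overline\Omega)$ is
a compact subset of the open right half-plane. Taking $y=x_0+s\omega+t\eta$ and
$c=s+it$, we have
\[
\int_\Omega f\,(p-c)^{-m}(\bar p-\bar c)^{-m}dx=0
\quad\text{for all small }c\in\C.
\]
Apply $\p_c^j\p_{\bar c}^k$ at $c=0$. Since $m>0$, the resulting numerical
factor is not zero, and so
\[
\int_\Omega f\,|p|^{-2m}p^{-j}\bar p^{-k}dx=0,\qquad j,k\ge0.
\]
By the Stone--Weierstrass theorem, the polynomials in $1/p$ and $1/\bar p$ are
dense in $C(S)$. As $|p|^{-2m}$ is continuous and positive on $S$, it follows
that $\int_\Omega f(x)g(p(x))\,dx=0$ for all $g\in C(S)$. For $\xi$ in the span
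of $\omega$ and $\eta$, the function $e^{-ix\cdot\xi}$ has the form $g(p(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $(x_0,\omega)$ be admissible. Then $(y,\omega)$ is admissible for all $y$
near $x_0$. We claim that, for affine $\ell$ and $e,\xi\in\R^n$,
\begin{equation}\label{eq_Fourier}
e\cdot\widehat{\ell A}(\xi)=0\quad\text{whenever}\quad
e\cdot\omega=e\cdot\xi=0.
\end{equation}
We may assume that $|e|=1$. The space $e^\perp$ contains $\omega$ and $\xi$ and
has dimension at least two. It therefore contains a unit vector
$\eta\perp\omega$ such that $\xi$ lies in the span of $\omega$ and $\eta$. Now
\eqref{eq_Fourier} follows from \eqref{eq_A} and Proposition~\ref{prop_Riesz}.

Let $e_1$ be any unit vector orthogonal to $\omega$. Complete it to an
orthonormal basis with $e_2=\omega$, and write $A_k=A\cdot e_k$. The choice
$e=\xi_3e_1-\xi_1e_3$ in \eqref{eq_Fourier} shows that
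\[
\p_3(\ell A_1)-\p_1(\ell A_3)=0
\]
in the sense of distributions on $\R^n$. Using this with $\ell=x_3$ and then
with $\ell=1$, we obtain
\[
0=A_1+x_3(\p_3A_1-\p_1A_3)=A_1.
\]
Thus $A(x)\in\C\omega$ for almost every $x$. This holds for all $\omega$ in a
nonempty open subset of $\mathbb S^{n-1}$, and two linearly independent choices
give $A=0$.

We may now use \eqref{eq_q}. By Proposition~\ref{prop_Riesz}, $\widehat q$
vanishes on every two-dimensional subspace containing $\omega$. These subspaces
cover $\R^n$, so $q=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_clamped}]
Hypothesis (A) and the Dirichlet--to--Neumann maps were used only to find, for
a given $H^4$ solution of $\cL_2u_2=0$, an $H^4$ solution of $\cL_1u_1=0$ such
that $w=u_1-u_2$ satisfies \eqref{eq_bc}. If the sets in the corollary coincide
for $\cL_1$ and $\cL_2$, choose $u_1$ with the same four traces as $u_2$. Then
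all derivatives of $w$ of order at most two vanish on $\p\Omega$, and those of
order three vanish on the open set $\tF$. Hence \eqref{eq_bc} holds, and the
proof above applies.
\end{proof}

\end{document}
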